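\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\mF{{\mathbb F}}
\def\wh{\widehat}
\def\ov{\overline}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Cores of Cayley graphs\\ over elementary abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is said to be cubelike if it is a Cayley graph of an elementary abelian $2$-group, and the core of a graph is its smallest retract. Ne\v set\v ril and \v S\'amal asked whether the core of a cubelike graph is always cubelike. We answer this question in the negative. Namely, for every prime~$p$, we (a) construct a Cayley graph of an elementary abelian $p$-group whose core is not a Cayley graph of any group, and (b) show that the vertex stabilizers in all transitive groups of automorphisms of such a core can be made arbitrarily large. The core is assembled from copies of one abelian group linked through its quotients, and the obstruction to a regular group of automorphisms is found by passing to the dual system of subgroups.
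\end{abstract}

\maketitle

\section{Introduction}

A finite graph is said to be a {\it core} if all its endomorphisms are automorphisms. Every finite graph has a retract which is a core; it is unique up to isomorphism and is called the core of the graph~\cite{HN}. The core keeps much of the symmetry of the graph. For example, the core of a vertex-transitive graph is vertex-transitive~\cite{We}, and its order divides the order of the graph~\cite{HT}. The property of being a Cayley graph is not kept in general, because every vertex-transitive graph is a retract of a Cayley graph (see~\cite{Sa,HT}). That construction, however, gives no information about Cayley graphs of abelian groups.\medskip

A Cayley graph of an elementary abelian $2$-group is said to be {\it cubelike}. In their study of tension-continuous mappings, Ne\v set\v ril and \v S\'amal~\cite{NS} asked whether the core of a cubelike graph is cubelike. The same question for the powers of an arbitrary abelian group appears in~\cite{Sam}. The strongest results known to us point to a positive answer. Man\v cinska, Pivotto, Roberson, and Royle~\cite{MPRR} proved that the core of a cubelike graph shares many structural, spectral, and group-theoretic properties with cubelike graphs, and that it is cubelike if it has at most $32$ vertices. Rao and Tan~\cite{RT} settled the cases where the valency of the graph or of its complement is very small, and obtained analogs for odd primes. The main result of the present paper shows that the answer is negative for every prime.

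\begin{theorem}\label{main}
Let $p$ be a prime and $r$ a positive integer. Then there is a connected Cayley graph of an elementary abelian $p$-group whose core $\Gamma$ has the following property: in every vertex-transitive subgroup of $\aut(\Gamma)$, the order of a vertex stabilizer is divisible by~$p^r$. In particular, $\Gamma$ is not a Cayley graph of any group.
\end{theorem}

The proof is completed in Section~\ref{sec:graphs}, where we also derive the following statement.

\begin{corollary}\label{cor}
The core of a cubelike graph need not be cubelike. Moreover, for every nontrivial finite abelian group $M$, some direct power of $M$ has a connected Cayley graph whose core is not a Cayley graph.
\end{corollary}

Our approach comes from the paper of Hirasaka, Kim, and Ponomarenko~\cite{HKP}. They describe a quasiregular coherent configuration as a family of groups linked through their quotients. For abelian groups, they pass to the dual family of subgroups and turn the existence of automorphisms into a question about an amalgam. We use a variant of this idea, called a linked system (Section~\ref{sec:linked}). It defines an arc-colored digraph made of copies of a vector space~$W$, in which two adjacent copies are joined through a quotient of~$W$. Such a digraph is always a core. A regular group of automorphisms containing~$W$ gives a linear operator on~$W^*$ with prescribed behavior on each member of the dual family of subspaces. In Sections~\ref{sec:local} and~\ref{sec:system}, we find a linked system for which no such operator exists, although its digraph is a retract of a Cayley digraph. Gluing many copies of this system, we obtain in Section~\ref{sec:glue} the colored version of Theorem~\ref{main} (the definitions are given in Section~\ref{sec:prelim}).

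\begin{theorem}\label{colored}
Let $p$ be a prime and $r$ a positive integer. Then there is a connected colored digraph $\cY$ of $p$-power order such that
\begin{enumerate}
\item $\cY$ is a retract of a colored Cayley digraph over an elementary abelian $p$-group,
\item $\cY$ is a core,
\item in every transitive subgroup of $\aut(\cY)$, the order of a vertex stabilizer is divisible by~$p^r$.
\end{enumerate}
\end{theorem}

Two further ingredients have known origins. Nonlinear maps whose differences are constant modulo prescribed subspaces underlie the constructions of elementary abelian non-CI-groups by Muzychuk~\cite{Mu} and Somlai~\cite{So}; our retraction uses maps of a similar kind. To remove the colors, we use a Cayley graph freely generated by a rigid graph. For $p=2$, this is the construction studied in~\cite{NS,BNT,MPRR}, and the idea of controlling homomorphisms into it by chains of overlapping cliques is taken from~\cite{NS}. No theorem of these papers or of~\cite{HKP} is needed in the proofs.\medskip

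{\bf Notation.}

Throughout the paper, $p$ is a prime and $\mF$ is the field of order~$p$.

All graphs are finite, undirected, and simple. All vector spaces are finite-dimensional spaces over~$\mF$.

The dual of a vector space $V$ is denoted by $V^*$, and the annihilator of a subspace $V_0\le V$ by $V_0^\bot$.

For a function $f$ from $V$ to a vector space and for $v\in V$, we set $(\Delta_vf)(x)=f(x+v)-f(x)$.

Mappings are composed from right to left.

\section{Colored digraphs and polynomial functions}\label{sec:prelim}

The basic facts on homomorphisms and cores can be found in~\cite{HN,HT}.

\subsection{Definitions.}
A {\it colored digraph} is a finite set of vertices with a family of binary relations $s_c$ indexed by a finite set $C$ of {\it colors}. The pairs in $s_c$ are the {\it arcs} of color~$c$. The digraph is {\it connected} if it is connected when colors and directions are ignored. A {\it homomorphism} between two digraphs with the same set of colors is a mapping of vertices that takes each arc to an arc of the same color.

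We say that $\cX$ is a {\it retract} of $\cZ$ if there are homomorphisms $\theta:\cX\to\cZ$ and $\rho:\cZ\to\cX$ with $\rho\theta=\id$. We say that $\cX$ is a {\it core} if all its endomorphisms are bijective; by finiteness, they are then automorphisms. The same terms are used for graphs.

\subsection{Cayley digraphs.}
Let $G$ be a finite abelian group and $S_c\subseteq G$, $c\in C$. The {\it colored Cayley digraph} $\cay(G,\{S_c\})$ has vertex set $G$, and $(g,g')$ is an arc of color $c$ if $g'-g\in S_c$. If $G$ is an elementary abelian $2$-group, then all relations of this digraph are symmetric, and hence so are the relations of each of its retracts.

\subsection{Polynomial functions.}
Denote by $\cF(V)$ the algebra of all functions $V\to\mF$. Once coordinates are chosen, each function is uniquely represented by a polynomial of degree less than $p$ in every variable. The total degree of this polynomial does not depend on the coordinates. Let $\cF_e=\cF_e(V)$ be the space of functions of degree at most~$e$, with $\cF_e=0$ for $e<0$. For all integers $e$, all $v\in V$, and all $\xi\in V^*$,
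$$
\Delta_v\cF_e\subseteq\cF_{e-1}\qquad\text{and}\qquad \xi\,\cF_{e-1}\subseteq\cF_e.
$$

\begin{lemma}\label{degree}
Let $\alpha\in\cF(V)$. If $\Delta_v\alpha\in\cF_{e-1}$ for all $v\in V$, then $\alpha$ is congruent to a constant modulo $\cF_e$.
\end{lemma}
\begin{proof}
Let $\alpha$ have degree $s\ge1$, let $x_j$ be a variable occurring in its homogeneous component $\alpha_s$ of degree~$s$, and let $v$ be the $j$th basis vector. The component of degree $s-1$ of $\Delta_v\alpha$ is $\partial\alpha_s/\partial x_j$. It is nonzero, because all exponents are less than~$p$. Thus $s\le e$.
\end{proof}

We also need the Chevalley theorem~\cite[Chapter~I, \S2]{Se}: homogeneous polynomials of positive degrees over $\mF$ have a nontrivial common zero whenever the number of variables exceeds the sum of the degrees.

\section{Linked systems}\label{sec:linked}

In this section, we introduce the colored digraphs used in the proof of Theorem~\ref{colored}. Let $V$ and $W$ be vector spaces and $I$ a finite set. Suppose that we are given
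\begin{enumerate}
\item[(L1)] vectors $v_i\in V$, $i\in I$, that span $V$,
\item[(L2)] subspaces $W_i\le W$, $i\in I$,
\item[(L3)] mappings $\omega_i:V\to W/W_i$, $i\in I$.
\end{enumerate}
These data are called a {\it linked system} and denoted by~$\cL$. Each $\omega_i(x)$ is treated as a subset of~$W$.

The colored digraph $\cX(\cL)$ has vertex set $V\times W$, and its colors are the elements of $I$ and the nonzero elements of~$W$. The arcs of color $i\in I$ are the pairs
$$
\bigl((x,w),\,(x+v_i,w')\bigr)\quad\text{with}\quad w'-w\in\omega_i(x),
$$
and the arcs of color $z\in W$ are the pairs $\bigl((x,w),(x,w+z)\bigr)$. By (L1), this digraph is connected.

For $t\in V$ and $h:V\to W$, define a permutation of $V\times W$ by
$$
[t,h]:(x,w)\mapsto(x+t,\,w+h(x)).
$$
We identify $z\in W$ with the constant function $z$ and with the permutation $[0,z]$. This permutation is an automorphism of $\cX(\cL)$ and commutes with every $[t,h]$.

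\begin{lemma}\label{endo}
Every endomorphism of $\cX(\cL)$ is of the form $[t,h]$. In particular, $\cX(\cL)$ is a core.
\end{lemma}
\begin{proof}
An endomorphism preserves the colors $z\in W$, and so has the form $(x,w)\mapsto(g(x),w+h(x))$. Every vertex is the tail of an arc of each color $i\in I$. Hence $g(x+v_i)=g(x)+v_i$ for all $x$ and~$i$, and $g$ is a translation by~(L1).
\end{proof}

For a group $E\le\aut(\cX(\cL))$, set
$$
K(E)=\{h:\ [0,h]\in E\}.
$$
This is a vector space of functions $V\to W$. If $E$ is transitive, then for every $t\in V$ it contains an element $g=[t,h']$, and $g^{-1}[0,h]g$ corresponds to the function $x\mapsto h(x+t)$. Thus in this case $K(E)$ is invariant under translations of the argument.

\begin{definition}
The system $\cL$ is said to be {\it central} if, for some basis $b_1,\ldots,b_n$ of~$V$, there are automorphisms $\sigma_l=[b_l,h_l]$ of $\cX(\cL)$, $1\le l\le n$, whose commutators and $p$th powers all belong to~$W$.
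\end{definition}

Such automorphisms generate, together with $W$, a regular group.\medskip

{\bf Duality for linked systems.} The quotients $W/W_i$ correspond to the subspaces $W_i^\bot$ of~$W^*$. For $\chi\in W_i^\bot$, the composition $\chi\omega_i$ is a well-defined element of $\cF(V)$. The lemma below gives a necessary condition for centrality in these dual terms.

\begin{lemma}\label{dual}
If $\cL$ is central, then there is a linear mapping $T:W^*\to\cF(V)$ such that
$$
\Delta_{v_i}T(\chi)\equiv\chi\omega_i\pmod{\cF_{p-1}},\qquad i\in I,\ \chi\in W_i^\bot.
$$
\end{lemma}
\begin{proof}
Write $\sigma_l\sigma_j=z_{lj}\sigma_j\sigma_l$ and $\sigma_l^p=z_l$ with $z_{lj},z_l\in W$. For $x=\sum x_lb_l$ with integers $0\le x_l<p$, set $g_x=\sigma_1^{x_1}\cdots\sigma_n^{x_n}$. Since the elements of $W$ are central, for $x,y\in V$ we have $g_xg_y=c(x,y)g_{x+y}$, where
$$
c(x,y)=\sum_{l>j}x_ly_j\,z_{lj}+\sum_l\Bigl\lfloor\frac{x_l+y_l}{p}\Bigr\rfloor z_l\in W.
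$$
For a fixed $y$, each summand depends on one coordinate of~$x$. Therefore the function $x\mapsto\chi(c(x,y))$ belongs to $\cF_{p-1}$ for every $\chi\in W^*$.

Define $f:V\to W$ by $g_x(0,0)=(x,f(x))$. Fix $i\in I$, and choose $z\in W$ with $f(v_i)+z\in\omega_i(0)$. Then there is an arc of color $i$ from $(0,0)$ to $zg_{v_i}(0,0)$. The automorphism $g_x$ takes it to an arc from $(x,f(x))$ to $(x+v_i,\,f(x+v_i)+c(x,v_i)+z)$. Consequently,
$$
(\Delta_{v_i}f)(x)+c(x,v_i)+z\in\omega_i(x),\qquad x\in V.
$$
Applying $\chi\in W_i^\bot$, we see that the mapping $T(\chi)=\chi f$ is as required.
\end{proof}

\section{Local multilinear mappings}\label{sec:local}

Throughout this section, $V$ is a vector space of dimension~$n$, $\cF=\cF(V)$, and $e$ is an integer. The operator $\Delta_v$ induces a mapping $\cF/\cF_e\to\cF/\cF_{e-1}$, and multiplication by a linear form induces a mapping $\cF/\cF_{e-1}\to\cF/\cF_e$.

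A $k$-linear mapping $\Phi:(V^*)^k\to\cF/\cF_e$ is said to be {\it local} if
$$
\xi_1(v)=\cdots=\xi_k(v)=0\quad\Rightarrow\quad\Delta_v\Phi(\xi_1,\ldots,\xi_k)=0\ \text{ in }\cF/\cF_{e-1}.
$$
The product $\xi_1\cdots\xi_k$ is an example. We show that, on suitably chosen forms, every local mapping is a scalar multiple of this one.

\begin{lemma}\label{structure}
Let $n>k\ge0$, and let $\Phi:(V^*)^k\to\cF/\cF_e$ be local. Then there are $\mF$-valued multilinear forms $c_J$, $J\subseteq\{1,\ldots,k\}$, such that
$$
\Phi(\xi_1,\ldots,\xi_k)=\sum_Jc_J\bigl((\xi_j)_{j\notin J}\bigr)\prod_{j\in J}\xi_j .
$$
\end{lemma}
\begin{proof}
We use induction on $k$, for all $e$ at once. The case $k=0$ is Lemma~\ref{degree}. Let $k\ge1$. Fix $\eta=(\xi_2,\ldots,\xi_k)$, and let $V_\eta$ be the common kernel of these forms; then $\dim V_\eta\ge2$. For a nonzero $v\in V_\eta$, the linear mapping $\xi\mapsto\Delta_v\Phi(\xi,\eta)$ vanishes whenever $\xi(v)=0$. Hence there is $\Theta_v\in\cF/\cF_{e-1}$ such that
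\begin{equation}\label{theta}
\Delta_v\Phi(\xi,\eta)=\xi(v)\Theta_v,\qquad\xi\in V^*.
\end{equation}

Let $v,v'\in V_\eta$ be linearly independent, and take $\xi$ with $\xi(v)=1$ and $\xi(v')=0$. The identity $(\Delta_{v+v'}\alpha)(x)=(\Delta_{v'}\alpha)(x+v)+(\Delta_v\alpha)(x)$ gives $\Theta_{v+v'}=\Theta_v$. By symmetry, $\Theta_{v+v'}=\Theta_{v'}$. Since $\dim V_\eta\ge2$, it follows that all the $\Theta_v$ are equal to one element $\Theta(\eta)$. With the same $v,v',\xi$, we also have
\begin{equation}\label{thetalocal}
\Delta_{v'}\Theta(\eta)=\Delta_v\Delta_{v'}\Phi(\xi,\eta)=0\ \text{ in }\cF/\cF_{e-2},
\end{equation}
and here $v'$ can be any nonzero vector of $V_\eta$.

The mapping $\Theta$ is multilinear. Indeed, the three tuples occurring in an instance of additivity involve forms that span a space of dimension at most $k<n$. These forms vanish at some $v\ne0$, and by~\eqref{theta} we can compute $\Theta$ on all three tuples as $\Delta_v\Phi(\xi,\cdot)$ with one and the same~$\xi$. By~\eqref{thetalocal}, $\Theta:(V^*)^{k-1}\to\cF/\cF_{e-1}$ is local.

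Now set $\Psi(\xi,\eta)=\Phi(\xi,\eta)-\xi\,\Theta(\eta)$. For $v\in V_\eta$, formula~\eqref{thetalocal} implies that $\Delta_v(\xi\,\Theta(\eta))=\xi(v)\Theta(\eta)$ in $\cF/\cF_{e-1}$. Thus by~\eqref{theta}, the mapping $\Psi(\xi,\cdot)$ is local for each fixed~$\xi$. Apply the induction hypothesis to $\Theta$; this gives the terms with $1\in J$. Apply it to $\Psi(\xi,\cdot)$ for $\xi$ in a basis of $V^*$ and extend linearly in~$\xi$; this gives the terms with $1\notin J$.
\end{proof}

\begin{corollary}\label{scalar}
Let $d,k\ge1$ and $n>d+k(d+1)^k$, and let $\Phi:(V^*)^k\to\cF/\cF_e$ be local. Then there are $\kappa\in\mF$ and linearly independent $\xi_1,\ldots,\xi_d\in V^*$ such that
$$
\Phi(\eta_1,\ldots,\eta_k)=\kappa\,\eta_1\cdots\eta_k\quad\text{for all}\ \ \eta_1,\ldots,\eta_k\in\{\xi_1,\ldots,\xi_d\}.
$$
\end{corollary}
\begin{proof}
In Lemma~\ref{structure}, the form $c_J$ with $J=\{1,\ldots,k\}$ is a constant~$\kappa$. It suffices to make all the other forms $c_J$ vanish on arguments taken from $\{\xi_1,\ldots,\xi_d\}$. Suppose that this has been achieved for $\xi_1,\ldots,\xi_s$, where $0\le s<d$. We look for a nonzero $\xi_{s+1}$ in a fixed complement to their span. Each new condition is a homogeneous equation in $\xi_{s+1}$ of degree between $1$ and~$k$, and there are at most $\sum_Jd^{\,k-|J|}=(d+1)^k$ conditions. Since $n-s>k(d+1)^k$, a solution exists by the Chevalley theorem.
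\end{proof}

\section{A noncentral linked system}\label{sec:system}

The aim of this section is to construct a noncentral linked system whose digraph is a retract of a colored Cayley digraph. Set
$$
d=2p-1,\qquad k=d^2,\qquad n=d+k(d+1)^k+1.
$$
The choice of $d$ ensures that $d>p$ and $a^d=a$ for all $a\in\mF$. Define three vector spaces
$$
V=\mF^n,\qquad U=\cF(V)^*,\qquad R=\cF(U)^*.
$$
For $x\in V$, let $q(x)\in U$ be the evaluation at~$x$. For $a\in U$, let $\delta_a\in R$ be the evaluation at~$a$. Every $\alpha\in\cF(V)$ gives a linear function $\wh\alpha\in\cF(U)$, namely $\wh\alpha(a)=a(\alpha)$. Define linear mappings $\pi:U\to V$ and $\mu:R\to U$ by
$$
\xi(\pi(a))=a(\xi)\quad(\xi\in V^*),\qquad \mu(g)(\alpha)=g(\wh\alpha)\quad(\alpha\in\cF(V)).
$$
Then
$$
\pi(q(x))=x,\qquad\mu(\delta_a)=a,\qquad \wh\xi=\xi\circ\pi\quad(\xi\in V^*).
$$
Put $W=\ker\mu$. This space is nonzero, because $\dim R=|U|>\dim U$.

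For a nonzero $v\in V$, let
$$
U_v=\{a\in U:\ a(\alpha)=0\ \text{ for all }\alpha\in\cF(V)\text{ with }\Delta_v\alpha=0\}.
$$
Note that $q(x+v)-q(x)\in U_v$ for all~$x$. Denote by $\cA_v$ the algebra of functions on $U$ that are constant on the cosets of~$U_v$. It contains $\wh\alpha$ whenever $\Delta_v\alpha=0$. Denote by $\cB$ the algebra of functions $\psi\circ\pi$ with $\psi\in\cF(V)$.

Let $S_v$ be the set of all $g\in R$ such that
$$
g(\varphi)=0\quad(\varphi\in\cA_v),\qquad g(\psi\circ\pi)=\psi(v)-\psi(0)\quad(\psi\in\cF(V)).
$$
It contains $\delta_a-\delta_0$ with $a=q(v)-q(0)$, and so is nonempty. Taking $\varphi=\wh\alpha$ and $\psi\in V^*$, we get
\begin{equation}\label{muS}
\mu(g)\in U_v\quad\text{and}\quad\pi(\mu(g))=v,\qquad g\in S_v.
\end{equation}
For $x\in V$, let $\omega_v(x)$ be the set of all $w\in W$ such that
\begin{equation}\label{omega}
w(\varphi)=0\quad(\varphi\in\cA_v),\qquad w(\psi\circ\pi)=\psi(v)-\psi(0)-(\Delta_v\psi)(x)\quad(\psi\in\cF(V)).
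\end{equation}
Comparing the two definitions, we obtain the following. If $a'-a\in U_v$, $\pi(a)=x$, $\pi(a')=x+v$, and $w\in W$, then
\begin{equation}\label{key}
w+\delta_{a'}-\delta_a\in S_v\quad\Leftrightarrow\quad w\in\omega_v(x).
\end{equation}

The set $\omega_v(x)$ is nonempty. Indeed, take $g\in S_v$, $a=q(x)$, and $a'=a+\mu(g)$. Then $w=g-\delta_{a'}+\delta_a$ lies in~$W$, and hence in $\omega_v(x)$ by \eqref{muS} and~\eqref{key}. Therefore $\omega_v(x)$ is a coset of the subspace
$$
W_v=\{w\in W:\ w(\varphi)=0\ \text{ for all }\varphi\in\cA_v\cup\cB\}.
$$
Thus the vectors $v\ne0$, the subspaces $W_v$, and the mappings $\omega_v$ form a linked system. From now on, $\cL$ denotes this system.

Let $\cZ$ be the colored Cayley digraph over $R$ in which the color $v\in V$ has connection set~$S_v$, and the color $z\in W$ has connection set~$\{z\}$.

\begin{lemma}\label{retract}
The mappings
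$$
\theta(x,w)=w+\delta_{q(x)}\qquad\text{and}\qquad\rho(g)=\bigl(\pi(\mu(g)),\ g-\delta_{\mu(g)}\bigr)
$$
are homomorphisms $\cX(\cL)\to\cZ$ and $\cZ\to\cX(\cL)$, respectively, and $\rho\theta=\id$.
\end{lemma}
\begin{proof}
Since $\mu(g-\delta_{\mu(g)})=0$, the mapping $\rho$ takes values in $V\times W$. Since $\mu(\theta(x,w))=q(x)$, we have $\rho\theta=\id$. Both mappings commute with the translations by elements of~$W$, and so preserve the colors $z\in W$. The mapping $\theta$ preserves the color~$v$ by~\eqref{key} with $a=q(x)$ and $a'=q(x+v)$.

Finally, let $g'-g\in S_v$, and put $a=\mu(g)$ and $a'=\mu(g')$. By~\eqref{muS}, we have $a'-a\in U_v$ and $\pi(a')=\pi(a)+v$. The element $w=(g'-\delta_{a'})-(g-\delta_a)$ of $W$ satisfies $w+\delta_{a'}-\delta_a=g'-g\in S_v$. So $w\in\omega_v(\pi(a))$ by~\eqref{key}, which means that $(\rho(g),\rho(g'))$ is an arc of color~$v$.
\end{proof}

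\begin{proposition}\label{noncentral}
The system $\cL$ is not central.
\end{proposition}
\begin{proof}
Assume the contrary, and let $T$ be the mapping from Lemma~\ref{dual}. Each $\varphi\in\cF(U)$ defines the linear form $w\mapsto w(\varphi)$ on~$W$. We write $T\varphi\in\cF(V)$ for the image of this form under~$T$. The form is zero if $\varphi=\wh\alpha$, because $W=\ker\mu$. It belongs to $W_v^\bot$ if $\varphi\in\cA_v\cup\cB$. By Lemma~\ref{dual} and~\eqref{omega}, we obtain
\begin{align}
T\wh\alpha&=0,&&\alpha\in\cF(V),\label{T1}\\
\Delta_vT\varphi&\in\cF_{p-1},&&\varphi\in\cA_v,\ v\ne0,\label{T2}\\
T(\psi\circ\pi)&\equiv-\psi\pmod{\cF_p},&&\psi\in\cF(V).\label{T3}
\end{align}
For the last formula, note that $\Delta_v(T(\psi\circ\pi)+\psi)\in\cF_{p-1}$ for all~$v$, and apply Lemma~\ref{degree}.

Arrange $k=d^2$ linear forms on $V$ in a square array $(\eta_{ij})$, and define
$$
\Phi\bigl((\eta_{ij})\bigr)=T(\wh\alpha_1\cdots\wh\alpha_d)+\cF_p,\qquad\text{where}\quad\alpha_i=\eta_{i1}\cdots\eta_{id}.
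$$
Here $\alpha_i$ is a product in $\cF(V)$, whereas the argument of $T$ is a product in $\cF(U)$. The mapping $\Phi$ is $k$-linear. If all the $\eta_{ij}$ vanish at $v\ne0$, then $\Delta_v\alpha_i=0$ for all~$i$, and so $\wh\alpha_1\cdots\wh\alpha_d\in\cA_v$. Thus $\Phi$ is local by~\eqref{T2}.

Let $\kappa$ and $\xi_1,\ldots,\xi_d$ be as in Corollary~\ref{scalar}, and put $\psi=\xi_1\cdots\xi_d$. This function has degree $d>p$, so $\psi\notin\cF_p$. We evaluate $\Phi$ on the array $\eta_{ij}=\xi_i$ and on its transpose. For both arrays, the product of all entries is $\psi^d=\psi$, and hence the value of $\Phi$ is $\kappa\psi+\cF_p$.

If $\eta_{ij}=\xi_i$, then $\alpha_i=\xi_i^d=\xi_i$ and $\wh\alpha_1\cdots\wh\alpha_d=\psi\circ\pi$. So $\kappa=-1$ by~\eqref{T3}.

If $\eta_{ij}=\xi_j$, then $\alpha_i=\psi$ and $\wh\alpha_1\cdots\wh\alpha_d=(\wh\psi)^d=\wh\psi$. So $\kappa=0$ by~\eqref{T1}, a contradiction.
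\end{proof}

\section{Proof of Theorem~\ref{colored}}\label{sec:glue}

Proposition~\ref{noncentral} excludes only the regular groups containing~$W$. To exclude all groups with small stabilizers, we glue many copies of $\cL$ along a common space.

We keep the notation of Section~\ref{sec:system}. Let $m=\dim W$, let $W'$ be a vector space of dimension $(r+1)m$, and let $\Lambda$ be the set of all injective linear mappings $W\to W'$. Put $V'=V^\Lambda$. For $\iota\in\Lambda$ and $v\in V$, denote by $v^\iota$ the element of $V'$ with $\iota$th coordinate $v$ and all other coordinates zero. The same notation is used in $R^\Lambda$.

Define a linked system $\cL'$ on the spaces $V'$ and~$W'$ as follows. Its indices are the pairs $(\iota,v)$ with $\iota\in\Lambda$ and $0\ne v\in V$. The vector, the subspace, and the mapping corresponding to $(\iota,v)$ are
$$
v^\iota,\qquad\iota(W_v),\qquad x\mapsto\iota(\omega_v(x_\iota)).
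$$
Set $\cY=\cX(\cL')$. This digraph is connected and has $p$-power order. It is a core by Lemma~\ref{endo}, which proves statement~(2). The next lemma proves statement~(1).

\begin{lemma}
The digraph $\cY$ is a retract of a colored Cayley digraph over an elementary abelian $p$-group.
\end{lemma}
\begin{proof}
Let $G$ be the quotient of $R^\Lambda\oplus W'$ by the span of all the vectors $w^\iota-\iota(w)$, where $w\in W$ and $\iota\in\Lambda$. Consider the Cayley digraph over $G$ in which the connection set of color $(\iota,v)$ is the image of $\{g^\iota:g\in S_v\}$, and that of color $z\in W'$ is the image of~$\{z\}$. Define
\begin{align*}
\theta'(x,z)&=z+\sum_\iota\bigl(\delta_{q(x_\iota)}\bigr)^\iota,\\
\rho'\Bigl(z+\sum_\iota g_\iota^{\,\iota}\Bigr)&=\Bigl(\bigl(\pi(\mu(g_\iota))\bigr)_\iota,\ z+\sum_\iota\iota\bigl(g_\iota-\delta_{\mu(g_\iota)}\bigr)\Bigr).
\end{align*}
The second expression does not change if we add $w\in W$ to $g_\iota$ and subtract $\iota(w)$ from~$z$. So $\rho'$ is well defined on~$G$. Clearly $\rho'\theta'=\id$, and both mappings commute with the translations by elements of~$W'$.

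An arc of color $(\iota,v)$ in the Cayley digraph is obtained by adding an element of $S_v$ to~$g_\iota$. Hence $\rho'$ preserves this color by Lemma~\ref{retract}. An arc of this color in $\cY$ goes from $(x,z)$ to $(x+v^\iota,z+\iota(w))$ with $w\in\omega_v(x_\iota)$. The difference of the images of its ends under $\theta'$ is equal in $G$ to $(w+\delta_{q(x_\iota+v)}-\delta_{q(x_\iota)})^\iota$. Hence $\theta'$ preserves this color by~\eqref{key}.
\end{proof}

In the rest of the section, $E$ is a transitive subgroup of $\aut(\cY)$.

\begin{lemma}\label{nonconstant}
For every $\iota\in\Lambda$, the space $K(E)$ contains a nonconstant function with values in $\iota(W)$.
\end{lemma}
\begin{proof}
Let $b_1,\ldots,b_n$ be a basis of~$V$. By transitivity and Lemma~\ref{endo}, the group $E$ contains elements $\sigma_l=[b_l^\iota,h_l]$. An arc of color $(\iota,v)$ changes the second coordinate by an element of $\iota(W)$, and $\sigma_l$ preserves these arcs. Therefore
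$$
h_l(x+v^\iota)-h_l(x)\in\iota(W),\qquad x\in V',\ v\in V.
$$
It follows that the permutations induced by the $\sigma_l$ on $V'\times(W'/\iota(W))$ commute and have order~$p$. Thus each commutator and each $p$th power of the $\sigma_l$ is of the form $[0,h]$, where $h\in K(E)$ takes values in $\iota(W)$. It remains to show that one of these functions $h$ is nonconstant.

Choose a linear mapping $\gamma:W'\to W$ with $\gamma\iota=\id$. To an automorphism of $\cY$ of the form $\sigma=[t^\iota,h]$ with $t\in V$, assign the permutation $\ov\sigma=[t,\ov h]$ of $V\times W$, where $\ov h(x)=\gamma(h(x^\iota))$. The mapping $\sigma\mapsto\ov\sigma$ is a group homomorphism. If $w\in\omega_v(x)$, then applying $\sigma$ to the arc from $(x^\iota,0)$ to $((x+v)^\iota,\iota(w))$ gives
$$
\iota(w)+h((x+v)^\iota)-h(x^\iota)\in\iota(\omega_v(x+t)).
$$
Applying $\gamma$, we get $w+\ov h(x+v)-\ov h(x)\in\omega_v(x+t)$. Thus $\ov\sigma\in\aut(\cX(\cL))$.

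If all the functions $h$ in question were constant, then the commutators and $p$th powers of $\ov\sigma_1,\ldots,\ov\sigma_n$ would belong to~$W$. This contradicts Proposition~\ref{noncentral}.
\end{proof}

Let $W_0\le W'$ be the space of constant functions in $K(E)$. For each $\iota\in\Lambda$, the functions in $K(E)$ with values in $\iota(W)$ form a nonzero vector space over~$\mF$, on which the $p$-group $V'$ acts by translations of the argument. This action has a nonzero fixed vector, that is, a nonzero constant function. Consequently, $W_0$ intersects every $m$-dimensional subspace of $W'$ nontrivially. Its codimension is therefore less than~$m$, and $\dim W_0>rm$.

Choose $\iota_1,\ldots,\iota_r\in\Lambda$ so that the sum of the spaces $\iota_j(W)$ is direct and is contained in~$W_0$. By Lemma~\ref{nonconstant}, there are nonconstant functions $h_j\in K(E)$ with values in $\iota_j(W)$. Since $h_j(0)\in W_0$, the functions $h_j-h_j(0)$ belong to $K(E)$. They are nonzero, take values in independent subspaces, and vanish at~$0$. Hence they generate a subgroup of order $p^r$ in the stabilizer of the vertex $(0,0)$ in~$E$. This proves statement~(3) and completes the proof of Theorem~\ref{colored}.\hfill$\square$

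\section{Removing the colors}\label{sec:graphs}

In this section, we assign a graph $\Gamma(\cY)$ to every colored digraph $\cY$ with a given color set~$C$, and deduce Theorem~\ref{main} from Theorem~\ref{colored}.

Fix an odd integer $N\ge\max\{47,\,18|C|\}$. Let $L$ be the cycle $0,1,\ldots,N-1$ with two additional edges $\{0,3\}$ and $\{0,7\}$, and let $H$ be the complement of~$L$.

\begin{lemma}\label{rigid}
Any set of at most nine vertices of $H$ has a common neighbor, and the only endomorphism of $H$ is the identity.
\end{lemma}
\begin{proof}
The first statement holds because $L$ has maximum degree $4$ and $N>45$. Since $L$ has no triangles, the chromatic number of $H$ is at least $(N+1)/2$. After deleting any vertex, $L$ has a perfect matching, and so $H$ has a proper coloring with $(N-1)/2$ colors. Thus every endomorphism of $H$ is surjective, and hence is an automorphism of~$L$.

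An automorphism of $L$ fixes $0$ and preserves $\{3,7\}$, by degrees. Deleting these three vertices leaves paths with $2$, $3$, and $N-8$ vertices, so each path is preserved. The first path is adjacent to $3$ but not to~$7$, so $3$ and $7$ are fixed. The ends of each path are attached to different fixed vertices, and therefore all vertices are fixed.
\end{proof}

Let $u_0,\ldots,u_{N-1}$ be the standard basis of $\mF^N$, and let $A$ be the subspace of vectors with coordinate sum zero. The vectors $u_i-u_j$ with $i\ne j$ are called {\it roots}. Denote by $D_0$ the set of roots $u_i-u_j$ for which $\{i,j\}$ is an edge of~$H$. Since $H$ is connected, $D_0$ spans~$A$.

For each $c\in C$, choose a set $D_c$ of three vectors of~$A$, each having three coordinates equal to~$1$, three equal to~$-1$, and the others zero. We require the supports of all these $3|C|$ vectors to be pairwise disjoint. Let $D$ be the union of $D_0$ and all the sets $\pm D_c$; note that $0\notin D$.

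Let $\cY$ be a colored digraph with vertex set~$\Omega$. The graph $\Gamma(\cY)$ has vertex set $\Omega\times A$ and the edges
\begin{align*}
&\{(y,a),\,(y,a+t)\},&&t\in D_0,\\
&\{(y,a),\,(y',a+t)\},&&t\in D_c,\ (y,y')\text{ an arc of color }c.
\end{align*}
The sets $\{y\}\times A$ are called {\it fibers}. A homomorphism $\cY\to\cY'$ induces a homomorphism $\Gamma(\cY)\to\Gamma(\cY')$ that does not change the second coordinate. Hence the construction takes retracts to retracts. Furthermore, $\Gamma(\cay(G,\{S_c\}))$ is the Cayley graph of $G\times A$ with connection set
$$
(\{0\}\times D_0)\ \cup\ \bigcup_{c\in C}\pm(S_c\times D_c).
$$
Below, a {\it sign} is an element $\pm1$ of $\mF$; for $p=2$ there is only one sign.

\begin{lemma}\label{cliques}
Every clique of $\Gamma(\cY)$ with at least five vertices is contained in a set
$$
\{(y,b+\varepsilon u_i):\ 0\le i<N\},
$$
where $y\in\Omega$, $b\in\mF^N$, and $\varepsilon$ is a sign. The triple $(y,b,\varepsilon)$ is determined by any three vertices of the clique.
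\end{lemma}
\begin{proof}
The second coordinates of the vertices of a clique differ by elements of~$D$, and in particular are distinct. Suppose that two of them are $a$ and $a+t$ with $t\in D_c$. Any other one is $a+t'$, where $t'$ and $t'-t$ belong to~$D$. Comparing supports, we find that $t'=-t$, and so the clique has at most three vertices. Thus our clique lies in one fiber, and all the differences are roots. After a translation, the second coordinates are $0$ and at least four roots, any two of which differ by a root.

If $p=2$, the supports of these roots are pairwise intersecting $2$-sets. There are at least four of them, so they have a common element.

If $p$ is odd, distinct roots $u_i-u_j$ and $u_{i'}-u_{j'}$ differ by a root only if $i=i'$, or $j=j'$, or $p=3$ and the two roots are opposite. In the last case, no third root differs from both of them by a root, so this case does not occur. Hence any two of the pairs $(i,j)$ agree in one position. It follows that all of them agree in the first position or all of them agree in the second.

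For every $p$, this gives the required form. Finally, three vectors $b+\varepsilon u_i$, $b+\varepsilon u_j$, $b+\varepsilon u_l$ determine the differences $\varepsilon(u_j-u_i)$ and $\varepsilon(u_l-u_i)$. Their supports have only the index $i$ in common, and the coordinate there is $-\varepsilon$. So $i$, $\varepsilon$, and $b$ are determined.
\end{proof}

\begin{lemma}\label{star}
Every homomorphism $g:H\to\Gamma(\cY)$ is of the form $i\mapsto(y,b+\varepsilon u_i)$, where $y\in\Omega$, $b\in\mF^N$, and $\varepsilon$ is a sign.
\end{lemma}
\begin{proof}
By Lemma~\ref{rigid}, $H$ has a clique $Q_0$ with five vertices. By the same lemma, for every vertex $i$ there is a clique $Q_1$ with four vertices, all adjacent to every vertex of $Q_0\cup\{i\}$. By Lemma~\ref{cliques}, the images of the cliques $Q_0$, $Q_0\cup Q_1$, and $Q_1\cup\{i\}$ determine the same triple $(y,b,\varepsilon)$. Thus $g(i)=(y,b+\varepsilon u_{\tau(i)})$ for some mapping~$\tau$, with the triple independent of~$i$. By the definition of $D_0$, the mapping $\tau$ is an endomorphism of~$H$, and so $\tau=\id$.
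\end{proof}

\begin{theorem}\label{uncolor}
Let $\cY$ be a connected colored digraph, with symmetric relations if $p=2$. Then every endomorphism of $\Gamma(\cY)$ is of the form
$$
(y,a)\mapsto(\tau(y),\,\varepsilon a+b),
$$
where $b\in A$ and one of the following holds:
\begin{enumerate}
\item $\varepsilon=1$ and $\tau$ is an endomorphism of $\cY$,
\item $p$ is odd, $\varepsilon=-1$, and $\tau$ takes each arc to the reverse of an arc of the same color.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $g$ be an endomorphism. Fix $y\in\Omega$, and write $g(y,a)=(g_1(a),g_2(a))$. For $a\in A$, the expression $g(y,a+u_j-u_i)$ defines a homomorphism from $H$ in the variable $j$ when $i$ is fixed, and in the variable $i$ when $j$ is fixed. By Lemma~\ref{star}, we have $g_1(a+u_j-u_i)=g_1(a)$ and
$$
g_2(a+u_j-u_i)-g_2(a)=\varepsilon(a,i,j)(u_j-u_i),\qquad i\ne j,
$$
where the sign $\varepsilon(a,i,j)$ does not change when one of $i,j$ is varied. So it depends only on~$a$. Applying the same formula to the vector $a+u_j-u_i$ and the opposite root shows that the signs at $a$ and at $a+u_j-u_i$ coincide. Since the roots span~$A$, we conclude that
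$$
g(y,a)=(\tau(y),\,\varepsilon_ya+b_y)
$$
for some $\tau(y)\in\Omega$, $b_y\in A$, and a sign $\varepsilon_y$.

Let $(y,y')$ be an arc of color $c$, and let $D_c=\{t_1,t_2,t_3\}$. Then
$$
(\varepsilon_{y'}-\varepsilon_y)a+\varepsilon_{y'}t_l+b_{y'}-b_y\in D,\qquad a\in A,\ l=1,2,3.
$$
Since $0\notin D$, this forces $\varepsilon_y=\varepsilon_{y'}$. Denote this sign by $\varepsilon$, and put $t'_l=\varepsilon t_l+b_{y'}-b_y\in D$. The vector $t'_1-t'_2=\varepsilon(t_1-t_2)$ has twelve nonzero coordinates, while an element of $D$ has at most six. Hence $t'_1\in\{\varepsilon t_1,-\varepsilon t_2\}$. In the same way, $t'_1\in\{\varepsilon t_1,-\varepsilon t_3\}$. Thus $t'_1=\varepsilon t_1$, that is, $b_y=b_{y'}$. By connectedness, $\varepsilon_y=\varepsilon$ and $b_y=b$ for all~$y$.

Finally, the vertices $(\tau(y),b)$ and $(\tau(y'),b+\varepsilon t_1)$ are adjacent. By the choice of the supports, this edge comes from an arc of color~$c$. For odd $p$, the arc is $(\tau(y),\tau(y'))$ if $\varepsilon=1$, and is $(\tau(y'),\tau(y))$ if $\varepsilon=-1$. For $p=2$, both pairs are arcs by symmetry.
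\end{proof}

{\bf Proof of Theorem~\ref{main}.} Let $\cY$ be the digraph from Theorem~\ref{colored}, and put $\Gamma=\Gamma(\cY)$. By statement~(1) of that theorem, $\Gamma$ is a retract of a Cayley graph of an elementary abelian $p$-group. Since $\Gamma$ is connected, it is a retract of one component of this graph, and the component is a Cayley graph of a subgroup.

If $p=2$, then the relations of $\cY$ are symmetric, so Theorem~\ref{uncolor} applies for all~$p$. In both cases of that theorem, $\tau^2$ is an endomorphism of the core~$\cY$, and hence $\tau$ is bijective. Thus $\Gamma$ is a core, and so it is the core of the above connected Cayley graph.

Let $E\le\aut(\Gamma)$ be transitive. Since the order of $\Gamma$ is a power of~$p$, a Sylow $p$-subgroup $P$ of $E$ is also transitive~\cite[Theorem~3.4]{Wi}. The sign $\varepsilon$ is multiplicative, and so equals $1$ on~$P$. Therefore $P\le\aut(\cY)\times A$, where $A$ acts on the second coordinate by translations. An element of $P$ that takes $(y,0)$ to $(y',0)$ has zero component in~$A$. It follows that $P\cap\aut(\cY)$ is transitive on the vertices of~$\cY$. By statement~(3) of Theorem~\ref{colored}, the stabilizer of $y$ in this group has order divisible by~$p^r$. This stabilizer is a subgroup of the stabilizer of $(y,0)$ in~$E$, as required. Since a Cayley graph has a regular group of automorphisms, $\Gamma$ is not a Cayley graph.\hfill$\square$\medskip

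{\bf Proof of Corollary~\ref{cor}.} The first statement is the case $p=2$ of Theorem~\ref{main}. For the second, let $p$ divide $|M|$, and let $\cay(\mF^s,S)$ be the graph from Theorem~\ref{main}. Choose an epimorphism $\lambda:M^s\to\mF^s$. The graph $\cay(M^s,\lambda^{-1}(S))$ is obtained from $\cay(\mF^s,S)$ by replacing each vertex with a set of pairwise nonadjacent twins. Hence it is connected and has the same core.\hfill$\square$\medskip

Our examples are very large: for $p=2$, the space $V$ of Section~\ref{sec:system} already has dimension above two million. By~\cite{MPRR}, a core of a cubelike graph that is not cubelike has at least $64$ vertices, and it would be interesting to find the least possible order. The construction also depends on having a group of large rank. At the other extreme are the cyclic groups, whose distributive subgroup lattices lead to positive results in~\cite{HKP}. We do not know whether the core of a circulant graph is always a circulant graph.

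\end{document}
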